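\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\thesubsection}{\thesection-\arabic{subsection}}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remk}[lem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\by}{{\boldsymbol{y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\xF}{\mathbf{F}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\vA}{\overrightarrow{A}}
\newcommand{\vB}{\overrightarrow{B}}
\newcommand{\dnw}{\mathbin{\downarrow}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\At}{At}

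\title{A short proof of the Condensate Lifting Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

Consider functors $\Phi\colon\cA\to\cS$ and $\Psi\colon\cB\to\cS$, and a
diagram $\vA$ in $\cA$ indexed by a poset~$P$. The \emph{Condensate Lifting
Lemma} (CLL) of Gillibert and Wehrung \cite[Lemma~3.4.2]{GW} reduces the
problem of lifting the \emph{diagram} $\Phi\vA$ along $\Psi$ to that of lifting
one \emph{object}, the image under $\Phi$ of the condensate
$\xF(X)\otimes\vA$. It is the main result of their monograph, where it is
applied to critical points between quasivarieties and to congruence-preserving
extensions of lattices.

We prove CLL, for the same condensate and with the same conclusion, from three
short lemmas that are independent of each other. No result of \cite{GW} is
assumed. The proof also needs fewer hypotheses than the original one:
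\begin{description}
\item[---] The three cases of CLL become one. Neither the well-foundedness of
the lifter nor the strongness of the larder is required.
\item[---] The norm-covering need not be supported when $\lambda=\aleph_0$.
\end{description}
One of the three lemmas also shows that every $\lambda$-liftable poset is
well-founded. This answers the eighth problem of \cite[Chapter~7]{GW}.

\section{Background}

\subsection{Introduction}

Condensates originate in Gillibert's work \cite{Gi} on congruence semilattices,
and received their categorical form in \cite{GW}. Wehrung \cite{We21} later
extended CLL to certain non-commutative diagrams, by adapting the argument of
\cite{GW}; we do not treat that extension. We know of no earlier proof of CLL
in full generality that takes a different route.

That route has two stages. The first makes $\bD\mapsto\bD\otimes\vA$ a functor,
preserving directed colimits, on the category of all $P$-scaled Boolean
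algebras. It involves an extension theorem for functors, the finitely presented
objects of that category, the approximation of normal morphisms by compact
ones, and the continuity of $X\mapsto\xF(X)$
\cite[Sections 1-4, 2-3 to 2-6, and 3-1]{GW}. The second stage consists of the
Armature Lemma and the Buttress Lemma. The latter needs a separate colimit
construction, and extra hypotheses, if the lifter is not well-founded.

We keep the strategy of \cite{Gi,GW}: attach a small subobject of the given
lifting to each non-maximal ideal of the lifter, then let a free section select
a diagram among those subobjects. We replace the two stages by the following
facts.
\begin{itemize}
\item An equation involving a morphism from a weakly $\lambda$-presented object
can be tested on fewer than $\lambda$ terms of an \emph{arbitrary} directed
colimit (Lemma~\ref{L:Test}). Hence no algebra $\xF(Z)$ with $Z\subsetneq X$ is
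needed.

\item On each finite product of the directed system that defines the
condensate, evaluation at an ideal $\bx$ depends only on the trace of $\bx$ on a
finite set (Lemma~\ref{L:Eval}). Hence that one system suffices, and the functor
${}_{-}\otimes\vA$ is never extended.

\item Every lifter carries an ordinal rank along which free sections can be made
strictly increasing (Lemma~\ref{L:Rank}). Hence the subobjects can always be
chosen by a plain recursion.
\end{itemize}
Ideas borrowed from elsewhere are credited where they occur.

\subsection{Basic concepts}

All the notions entering the statement of CLL are those of \cite{GW}, and we
recall them as we go. Throughout, $\lambda$ and $\mu$ are infinite cardinals,
possibly singular, and $P$ is a nonempty poset. A set is
\emph{$\lambda$-small} if it has fewer than $\lambda$ elements, and
$[\Omega]^{<\lambda}$ is the poset of $\lambda$-small subsets of $\Omega$. We
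put $P\dnw p:=\{q\in P\mid q\leq p\}$, and call a poset \emph{lower
$\lambda$-small} if all such subsets are $\lambda$-small. Directed posets are
nonempty, and an \emph{ideal} of a poset is a directed lower subset. Directed
colimits are indexed by directed posets, hence by sets. Such a colimit is
unchanged by reindexing along an isotone map with directed domain and cofinal
range.

A \emph{projection} is the canonical morphism from a nonempty finite product to
a factor. An \emph{extended projection} is a morphism between the colimits of
two systems, indexed by the same directed poset, that is induced by a natural
transformation consisting of projections.

\subsection{Weakly presented objects and the Testing Lemma}

A diagram $(S_Z\mid Z\in[\Omega]^{<\lambda})$ is \emph{continuous} if
$S_Z=\varinjlim_kS_{Z_k}$ whenever $Z\in[\Omega]^{<\lambda}$ is the union of a
directed family $(Z_k)$. An object $S$ is \emph{weakly $\lambda$-presented} if
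each morphism from $S$ to the colimit of such a diagram, for any set $\Omega$,
factors through one of the~$S_Z$.

The next proof uses the classical device of reindexing a directed set by its
finite subsets (cf.\ Tukey \cite{Tu}).

\begin{lem}[Testing Lemma]\label{L:Test}
Suppose that $\cA$ has directed colimits and that $\Phi\colon\cA\to\cS$
preserves them. Let $(e_i\colon E_i\to E\mid i\in I)$ be a directed colimit
cocone in $\cA$, and let $f\colon S\to\Phi(E)$ with $S$ weakly
$\lambda$-presented. Then there is a $\lambda$-small set $J\subseteq I$ such
that, for all parallel morphisms $g,h$ of $\cA$ with domain $E$,
\[
 (\forall i\in J)(g\circ e_i=h\circ e_i)\quad\text{implies}\quad
 \Phi(g)\circ f=\Phi(h)\circ f\,.
\]
\end{lem}

\begin{proof}
By induction on the size of $K\in[I]^{<\omega}$, choose an upper bound
$t(K)\in I$ of the finite set $K\cup\{t(L)\mid L\subsetneq K\}$. The map $t$ is
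isotone and has cofinal range. The objects
\[
 \overline{E}_Z:=\varinjlim\bigl(E_{t(K)}\mid K\in[Z]^{<\omega}\bigr)\,,
 \quad\text{for }Z\subseteq I\,,
\]
with the canonical morphisms between them, form a diagram indexed by the
powerset of $I$. By cofinality we may take $\overline{E}_I=E$, with limiting
morphisms $e_{t(K)}$.

Let $Z$ be the union of a directed family $(Z_k)$. Each finite subset of $Z$
lies in some $Z_k$, so a cocone above the $\overline{E}_{Z_k}$ amounts to a
cocone above $(E_{t(K)}\mid K\in[Z]^{<\omega})$. Thus
$\overline{E}_Z=\varinjlim_k\overline{E}_{Z_k}$. Applying $\Phi$, we see that
$(\Phi(\overline{E}_Z)\mid Z\in[I]^{<\lambda})$ is continuous and has colimit
$\Phi(E)$.

Therefore $f$ factors through $\Phi(c)$, for the canonical morphism
$c\colon\overline{E}_Z\to E$ of some $\lambda$-small~$Z$. The set
$J:=\{t(K)\mid K\in[Z]^{<\omega}\}$ is $\lambda$-small. If
$g\circ e_i=h\circ e_i$ for all $i\in J$, then $g\circ c=h\circ c$, and the
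conclusion follows.
\end{proof}

\section{Condensates and their evaluation morphisms}

\textbf{Abstract.} We recall how $\xF(X)\otimes\vA$ is defined as a directed
colimit of finite products of the~$A_p$. A sharp ideal of $X$ singles out one
factor in each of these products. This yields the only property of the
condensate that we shall use (Lemma~\ref{L:Eval}).

\subsection{Scaled Boolean algebras; the structures $\two[H]$ and $\xF(X)$}

A \emph{$P$-scaled Boolean algebra} $\bD$ consists of a Boolean algebra $D$ and
ideals $D^{(p)}$ of $D$, for $p\in P$, such that in the ideal lattice of $D$,
\begin{equation}\label{Eq:Scale}
 D=\bigvee_{p\in P}D^{(p)}\qquad\text{and}\qquad
 D^{(p)}\cap D^{(q)}=\bigvee_{r\geq p,q}D^{(r)}\quad\text{for all }p,q\in P\,.
\end{equation}
In particular, $D^{(p)}$ decreases as $p$ increases. Morphisms are the Boolean
homomorphisms that map the ideal with index $p$ into the ideal with index $p$,
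for every $p$. We call $\bD$ \emph{compact} if $D$ is finite and, for each $a$
in the set $\At D$ of its atoms, there is a largest $p$ with $a\in D^{(p)}$.
That element is written $|a|$.

Each ideal $H$ of $P$ gives a $P$-scaled Boolean algebra $\two[H]$ on
$\two=\{0,1\}$. Its ideal with index $p$ is $\{0,1\}$ if $p\in H$, and $\{0\}$
otherwise.

\begin{defn}
For a subset $Y$ of a poset $X$, let $\nabla Y$ be the set of minimal upper
bounds of $Y$. A \emph{norm-covering} of $P$ is a nonempty poset $X$ with an
isotone map $\partial\colon X\to P$ such that, whenever $Y\subseteq X$ has at
most two elements, $\nabla Y$ is finite and each upper bound of $Y$ is above a
member of $\nabla Y$. An ideal $\bx$ of $X$ is \emph{sharp} if $\partial$ takes
a largest value on $\bx$; that value is written $\partial\bx$.
\end{defn}

Fix a norm-covering $X$ of $P$. Let $F$ be the Boolean algebra with generators
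$\tilde u$, for $u\in X$, and relations
\begin{equation}\label{Eq:Rel}
 \tilde v\leq\tilde u\ \text{ if }u\leq v\,,\qquad
 \tilde u\wedge\tilde v=\bigvee_{w\in\nabla\{u,v\}}\tilde w\,,\qquad
 1=\bigvee_{w\in\nabla\varnothing}\tilde w\,.
\end{equation}
Let $F^{(p)}$ be the ideal generated by all $\tilde u$ with $\partial u\geq p$.
The third relation gives the first half of \eqref{Eq:Scale}. The second
relation gives the other half, as $F^{(p)}\cap F^{(q)}$ is generated by the
meets $\tilde u\wedge\tilde v$ with $\partial u\geq p$ and $\partial v\geq q$.
The resulting $P$-scaled Boolean algebra is $\xF(X)$.

An ideal $\bx$ of $X$ is a lower subset that meets $\nabla\varnothing$, and that
meets $\nabla\{u,v\}$ exactly when $u,v\in\bx$. So its characteristic function
respects \eqref{Eq:Rel}, and there is a Boolean homomorphism
\[
 h_\bx\colon F\to\two\quad\text{such that}\quad
 h_\bx(\tilde u)=1\ \Longleftrightarrow\ u\in\bx\,.
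\]

\subsection{The condensate and the Evaluation Lemma}

Let $\vA=(A_p,\alpha_p^q\mid p\leq q\text{ in }P)$ be a diagram in a category
$\cA$ with binary products and directed colimits. A \emph{presentation} of
$\xF(X)$ is a directed colimit
\[
 (\xF(X),\varphi_i\mid i\in I)=
 \varinjlim(\bD_i,\varphi_i^j\mid i\leq j\text{ in }I)
\]
of $P$-scaled Boolean algebras in which every $\bD_i$ is compact. Each $D_i$
maps to $\two$, so it has an atom. Put
\[
 E_i:=\prod(A_{|a|}\mid a\in\At D_i)\,,\quad\text{with projections }
 \delta_i^a\colon E_i\to A_{|a|}\,.
\]
For $i\leq j$, each $b\in\At D_j$ lies below $\varphi_i^j(a)$ for exactly one
$a\in\At D_i$. Then $b\in D_j^{(|a|)}$, so $|a|\leq|b|$. The equations
\begin{equation}\label{Eq:Trans}
 \delta_j^b\circ e_i^j=\alpha_{|a|}^{|b|}\circ\delta_i^a
\end{equation}
define the transition morphisms $e_i^j\colon E_i\to E_j$ of a directed system.

\begin{defn}
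The \emph{condensate} $\xF(X)\otimes\vA$ is the colimit $E$ of this system. We
write $e_i\colon E_i\to E$ for the limiting morphisms.
\end{defn}

This is how the condensate is defined in \cite[Sections 1-4 and 3-1]{GW}, after
an arbitrary choice of presentation. \emph{Our proof works for every
presentation}, so we never have to compare two of them. For completeness,
Remark~\ref{R:Exist} exhibits one.

\begin{lem}[Evaluation Lemma]\label{L:Eval}
There are extended projections $\pi_\bx\colon E\to A_{\partial\bx}$, for the
sharp ideals $\bx$ of $X$, and finite sets $V_i\subseteq X$, for $i\in I$, such
that for all $i\in I$ and all sharp ideals $\bx\subseteq\by$,
\[
 V_i\cap\by\subseteq\bx\quad\text{implies}\quad
 \alpha_{\partial\bx}^{\partial\by}\circ\pi_\bx\circ e_i=\pi_\by\circ e_i\,.
\]
\end{lem}

\begin{proof}
For a sharp ideal $\bx$, let $x_i$ be the unique atom of $D_i$ that
$h_\bx\circ\varphi_i$ sends to $1$. If $i\leq j$, then
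$x_j\leq\varphi_i^j(x_i)$, so $|x_i|\leq|x_j|$. We first show that the
$|x_i|$ are eventually equal to $\partial\bx$.

The map $h_\bx$ is nonzero on $F^{(p)}$ iff $p\leq\partial\bx$, and
$h_\bx\circ\varphi_i$ is nonzero on $D_i^{(p)}$ iff $p\leq|x_i|$. Hence, for
every ideal $H$ of $P$,
\begin{align*}
 h_\bx\text{ is a morphism }\xF(X)\to\two[H]
 &\ \Longleftrightarrow\ \partial\bx\in H\,,\\
 h_\bx\circ\varphi_i\text{ is a morphism }\bD_i\to\two[H]
 &\ \Longleftrightarrow\ |x_i|\in H\,.
\end{align*}
Taking $H:=P\dnw\partial\bx$ gives $|x_i|\leq\partial\bx$ for all $i$. Now take
$H:=\bigcup_i(P\dnw|x_i|)$. The $h_\bx\circ\varphi_i$ form a cocone with vertex
$\two[H]$, which induces a morphism $g\colon\xF(X)\to\two[H]$. Both $g$ and
$h_\bx$ are morphisms to $\two[P\dnw\partial\bx]$, and they have the same
composite with each $\varphi_i$, so they are the same map. Thus
$\partial\bx\in H$, and $|x_i|=\partial\bx$ for all $i$ above some $i_0$.

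By \eqref{Eq:Trans}, the right hand sides of the equations
\begin{equation}\label{Eq:pi}
 \pi_\bx\circ e_i=\alpha_{|x_i|}^{\partial\bx}\circ\delta_i^{x_i}\,,
 \quad\text{for }i\in I\,,
\end{equation}
form a cocone, so these equations define $\pi_\bx$. For $i\geq i_0$ the right
hand side is the projection $\delta_i^{x_i}$. Viewing $A_{\partial\bx}$ as the
colimit of a constant system indexed by $\{i\in I\mid i\geq i_0\}$, we see that
$\pi_\bx$ is an extended projection.

As $D_i$ is finite, there is a finite $V_i\subseteq X$ such that the range of
$\varphi_i$ lies in the subalgebra generated by $\{\tilde u\mid u\in V_i\}$. If
$\bx\subseteq\by$ and $V_i\cap\by\subseteq\bx$, then $h_\bx$ and $h_\by$ agree
on that subalgebra. So $\bx$ and $\by$ determine the same atom of $D_i$, and
\eqref{Eq:pi} gives the required equation.
\end{proof}

\section{The Condensate Lifting Lemma}

\textbf{Abstract.} Containment between the ideals of a lifter is not assumed to
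be well-founded. We show that a free section can nevertheless be found that uses
only a well-founded part of it (Lemma~\ref{L:Rank}). We then recall larders and
prove CLL (Theorem~\ref{T:CLL}).

\subsection{Lifters and the Rank Lemma}

\begin{defn}\label{D:Lifter}
Let $\bX$ be a set of sharp ideals of a norm-covering $X$ of $P$, ordered by
containment, and let $\bX^=$ consist of those $\bx\in\bX$ for which
$\partial\bx$ is not maximal in $P$. A \emph{section} is an isotone map
$\sigma\colon P\to\bX$ with $\partial\sigma(p)=p$ for all $p$. It is
\emph{free} for a map $V\colon\bX^=\to[X]^{<\lambda}$ if
\[
 V(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)\quad\text{whenever }p<q\,.
\]
The pair $(X,\bX)$ is a \emph{$\lambda$-lifter} of $P$ if $\bX^=$ is lower
$\cf(\lambda)$-small and every such map $V$ has a free section.
\end{defn}

In \cite[Definition~3.2.1]{GW}, $X$ must in addition be ``supported'' if
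$\lambda=\aleph_0$. Dropping that condition only makes our statements stronger.

\begin{lem}[Rank Lemma]\label{L:Rank}
For every $\lambda$-lifter $(X,\bX)$ of $P$, there is an ordinal-valued map
$\rk$ on $\bX^=$ such that each $V\colon\bX^=\to[X]^{<\lambda}$ has a free
section $\sigma$ satisfying
\[
 \rk\sigma(p)<\rk\sigma(q)\quad\text{whenever }p<q
 \text{ and }q\text{ is not maximal}.
\]
\end{lem}

\begin{proof}
Enumerate $\bX^=$ as $(\bz_\xi\mid\xi<\kappa)$, and let $\rk\bx$ be the least
$\xi$ with $\bx\subseteq\bz_\xi$. This map is isotone. All ideals of rank $\xi$
are contained in $\bz_\xi$, so there are fewer than $\lambda$ of them. For each
$\by\in\bX^=$ pick $u_\by\in\by$ with $\partial u_\by=\partial\by$, and let
$\sigma$ be a free section for the map
\[
 V'(\bx):=V(\bx)\cup\{u_\by\mid\by\in\bX^=\text{ and }\rk\by=\rk\bx\}\,.
\]
Then $\sigma$ is free for $V$. Let $p<q$ with $q$ not maximal, so that
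$\rk\sigma(p)\leq\rk\sigma(q)$. If the two ranks were equal, we would get
$u_{\sigma(q)}\in V'(\sigma(p))\cap\sigma(q)\subseteq\sigma(p)$, whence
$q=\partial u_{\sigma(q)}\leq p$, a contradiction.
\end{proof}

Passing to the first element above a given one is the folklore way to find a
well-founded cofinal subset of a poset. The idea of putting elements such as
$u_\by$ into a set mapping is taken from the proof of
\cite[Proposition~3.5.7]{GW}.

\begin{cor}\label{C:WF}
A poset with a $\lambda$-lifter is well-founded.
\end{cor}

\begin{proof}
Apply Lemma~\ref{L:Rank} with $V$ constantly empty. A sequence
$p_0>p_1>p_2>\cdots$ would give ordinals
$\rk\sigma(p_1)>\rk\sigma(p_2)>\cdots$.
\end{proof}

\subsection{Larders and the proof of CLL}

\begin{defn}
Let $\Phi\colon\cA\to\cS$ and $\Psi\colon\cB\to\cS$ be functors, let
$\cA^\dagger\subseteq\cA$ and $\cB^\dagger\subseteq\cB$ be full subcategories,
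and let $\cS^\Rightarrow$ be a subcategory of $\cS$. The morphisms of
$\cS^\Rightarrow$ are called \emph{double arrows} and written with
$\Rightarrow$. These data form a \emph{$(\lambda,\mu)$-larder at an object $B$}
of $\cB$ if the following hold.
\begin{description}
\item[(CLOS)] Directed colimits exist in $\cA$.
\item[(PROD)] Binary products exist in $\cA$.
\item[(CONT)] $\Phi$ preserves directed colimits.
\item[(PROJ)] $\Phi$ sends extended projections to double arrows.
\item[(PRES)] $\Psi$ sends objects of $\cB^\dagger$ to weakly
$\lambda$-presented objects.
\item[(LS)] Given $\psi\colon\Psi(B)\Rightarrow\Phi(A)$ with
$A\in\cA^\dagger$, and a $\mu$-small family of monomorphisms from objects of
$\cB^\dagger$ to $B$, there is a monomorphism $\gamma\colon C\to B$, with
$C\in\cB^\dagger$, such that each member of the family factors through $\gamma$
and $\psi\circ\Psi(\gamma)$ is a double arrow.
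\end{description}
The larder is \emph{projectable} if every double arrow
$\psi\colon\Psi(C)\Rightarrow S$ has a \emph{projectability witness}. This is a
pair consisting of an epimorphism $a\colon C\to C'$ of $\cB$ and an isomorphism
$\varepsilon\colon\Psi(C')\to S$ with $\psi=\varepsilon\circ\Psi(a)$, such that
\begin{description}
\item[(W)] if $f\colon C\to Y$ and $\eta\colon\Psi(C')\to\Psi(Y)$ satisfy
$\Psi(f)=\eta\circ\Psi(a)$, then some $g\colon C'\to Y$ satisfies $f=g\circ a$
and $\Psi(g)=\eta$.
\end{description}
\end{defn}

\begin{thm}[Condensate Lifting Lemma]\label{T:CLL}
Let $(\cA,\cB,\cS,\cA^\dagger,\cB^\dagger,\cS^\Rightarrow,\Phi,\Psi)$ be a
$(\lambda,\mu)$-larder at $B$, and let $(X,\bX)$ be a $\lambda$-lifter of $P$
such that $\bX^=$ is lower $\mu$-small. Let $\vA$ be a $P$-indexed diagram in
$\cA$ with $A_p\in\cA^\dagger$ for all non-maximal $p$, and let
\[
 \chi\colon\Psi(B)\Rightarrow\Phi\bigl(\xF(X)\otimes\vA\bigr)\,.
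\]
Then there are a $P$-indexed diagram $\vB$ in $\cB$ and a natural
transformation $\Psi\vB\to\Phi\vA$ consisting of double arrows, with
$B_p\in\cB^\dagger$ for non-maximal $p$ and $B_p=B$ for maximal $p$.

If the larder is projectable, there are also a $P$-indexed diagram $\vB'$ in
$\cB$ with $\Psi\vB'\cong\Phi\vA$ and a natural transformation $\vB\to\vB'$
consisting of epimorphisms.
\end{thm}

This contains all three cases of \cite[Lemma~3.4.2]{GW}. In case (i),
$\mu=\aleph_0$ and $\bX^=$ is lower finite. In cases (ii) and (iii),
$\mu=\cf(\lambda)$, so $\bX^=$ is lower $\mu$-small by
Definition~\ref{D:Lifter}.

\begin{proof}
Take $\pi_\bx$ and $V_i$ from Lemma~\ref{L:Eval}, and $\rk$ from
Lemma~\ref{L:Rank}. By (PROJ), each $\bx\in\bX$ gives a double arrow
\[
 \rho_\bx:=\Phi(\pi_\bx)\circ\chi\colon
 \Psi(B)\Rightarrow\Phi(A_{\partial\bx})\,.
\]

\emph{The subobjects.} We choose monomorphisms $\gamma_\bx\colon C_\bx\to B$,
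for $\bx\in\bX$, such that each $\rho_\bx\circ\Psi(\gamma_\bx)$ is a double
arrow. For $\bx\notin\bX^=$, take $\gamma_\bx:=\mathrm{id}_B$. For
$\bx\in\bX^=$, proceed by recursion on $\rk\bx$ and apply (LS) to $\rho_\bx$ and
the $\mu$-small family
\begin{equation}\label{Eq:Fam}
 (\gamma_\bz\mid\bz\in\bX^=,\ \bz\subseteq\bx,\ \rk\bz<\rk\bx)\,.
\end{equation}
Then $C_\bx\in\cB^\dagger$, and every member of \eqref{Eq:Fam} factors through
$\gamma_\bx$.

\emph{The diagram.} For $\bx\in\bX^=$, (PRES) allows us to apply
Lemma~\ref{L:Test} to $\chi\circ\Psi(\gamma_\bx)\colon\Psi(C_\bx)\to\Phi(E)$.
Let $J_\bx\subseteq I$ be the resulting set, and put
$V(\bx):=\bigcup(V_i\mid i\in J_\bx)$. This union of fewer than $\lambda$ finite
sets is $\lambda$-small. Let $\sigma$ be the section that Lemma~\ref{L:Rank}
provides for $V$, and set
\[
 B_p:=C_{\sigma(p)}\,,\qquad
 \chi_p:=\rho_{\sigma(p)}\circ\Psi(\gamma_{\sigma(p)})\colon
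 \Psi(B_p)\Rightarrow\Phi(A_p)\,.
\]
For $p\leq q$ there is $\beta_p^q\colon B_p\to B_q$ with
$\gamma_{\sigma(p)}=\gamma_{\sigma(q)}\circ\beta_p^q$. This is trivial if $p=q$
or $q$ is maximal. Otherwise $\rk\sigma(p)<\rk\sigma(q)$, so
$\gamma_{\sigma(p)}$ belongs to the family \eqref{Eq:Fam} for $\sigma(q)$. As
the $\gamma_{\sigma(q)}$ are monic, the $\beta_p^q$ are unique, and hence
$\vB:=(B_p,\beta_p^q\mid p\leq q\text{ in }P)$ is a diagram.

\emph{Naturality.} Let $p<q$, and put $\bx:=\sigma(p)$ and $\by:=\sigma(q)$.
For each $i\in J_\bx$, freeness gives $V_i\cap\by\subseteq\bx$, so
$\alpha_p^q\circ\pi_\bx\circ e_i=\pi_\by\circ e_i$ by Lemma~\ref{L:Eval}. The
choice of $J_\bx$ now gives the second equality in
\[
 \Phi(\alpha_p^q)\circ\chi_p
 =\Phi(\alpha_p^q\circ\pi_\bx)\circ\chi\circ\Psi(\gamma_\bx)
 =\Phi(\pi_\by)\circ\chi\circ\Psi(\gamma_\bx)
 =\chi_q\circ\Psi(\beta_p^q)\,.
\]
This proves the first assertion.

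\emph{The projectable case.} Here we repeat the argument of
\cite[Lemma~1.5.2]{GW}, for a notion that comes from Wehrung \cite{We05}. Let
$(a_p\colon B_p\to B'_p,\ \varepsilon_p)$ be a projectability witness for
$\chi_p$. For $p\leq q$, the morphism
$\eta_p^q:=\varepsilon_q^{-1}\circ\Phi(\alpha_p^q)\circ\varepsilon_p$ satisfies
\[
 \eta_p^q\circ\Psi(a_p)=\varepsilon_q^{-1}\circ\chi_q\circ\Psi(\beta_p^q)
 =\Psi(a_q\circ\beta_p^q)\,.
\]
By (W), there is $g_p^q\colon B'_p\to B'_q$ with
$g_p^q\circ a_p=a_q\circ\beta_p^q$ and $\Psi(g_p^q)=\eta_p^q$. As the $a_p$ are
epic, the first equation shows that
$\vB':=(B'_p,g_p^q\mid p\leq q\text{ in }P)$ is a diagram and that $(a_p)$ is a
natural transformation $\vB\to\vB'$. The second shows that $(\varepsilon_p)$ is
a natural isomorphism $\Psi\vB'\to\Phi\vA$.
\end{proof}

\section{Discussion}

The Buttress Lemma of \cite{GW} makes the subobjects $\gamma_\bx$ compatible
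along all containments in $\bX^=$. Strong larders are introduced there to
achieve this when $\bX^=$ is not well-founded, and \cite[Remark~3.4.3]{GW}
suggests that they might be dispensable. Theorem~\ref{T:CLL} shows that they
are, for every given lifter: compatibility is needed only along the containments
that raise the rank.

Corollary~\ref{C:WF} was obtained in \cite[Proposition~3.6.3]{GW} under the
assumption that $\nu^{\aleph_0}<\lambda$ for all $\nu<\cf(\lambda)$. That
assumption fails, for example, at $\lambda=\aleph_1$.

We end with the existence of presentations. It plays no part in the proof of
Theorem~\ref{T:CLL}, and serves only to show that the condensate is always
defined. The construction is that of \cite[Section~2-4]{GW}.

\begin{remk}\label{R:Exist}
A \emph{labelled partition} is a finite set $T$ of pairwise disjoint nonzero
elements of $F$ with join $1$, in which each block $a$ carries a label
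$\ell(a)\in P$ with $a\in F^{(\ell(a))}$. There is one, by the first half of
\eqref{Eq:Scale}. Say that $T'$ \emph{refines} $T$ if each block of $T'$ lies
below a block of $T$ with a smaller or equal label.

Given $T$ and $c\in F^{(q)}$, cut each block $a$ into $a\wedge\neg c$ and
$a\wedge c$. The first part keeps its label. By the second half of
\eqref{Eq:Scale}, the other part splits into finitely many disjoint pieces that
admit labels above both $\ell(a)$ and $q$. Discarding zeros, we get a refinement
of $T$ in which
\begin{equation}\label{Eq:Block}
 c\text{ is a join of blocks with labels }\geq q\,.
\end{equation}
This property survives further refinement. Securing it in turn for each block
$c$ of a second labelled partition, with $q$ the label of $c$, gives a common
refinement. So the labelled partitions form a directed poset.

Let $D_T$ be the subalgebra of $F$ with set of atoms $T$, and let $D_T^{(q)}$ be
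its ideal generated by the blocks with labels $\geq q$. This defines a compact
$\bD_T$, with $|a|=\ell(a)$. The inclusions $\bD_T\to\bD_{T'}\to\xF(X)$, for
$T'$ refining $T$, are morphisms. By \eqref{Eq:Block}, $F^{(q)}$ is the directed
union of the $D_T^{(q)}$, and then, by \eqref{Eq:Scale}, $F$ is the directed
union of the $D_T$. Hence every cocone above the $\bD_T$ glues to a unique
morphism with domain $\xF(X)$, and we have a presentation.
\end{remk}

\begin{thebibliography}{9}

\bibitem{Gi}
P. Gillibert, \emph{Critical points of pairs of varieties of algebras},
Internat. J. Algebra Comput. \textbf{19} (2009), 1--40; arXiv:0810.2492.

\bibitem{GW}
P. Gillibert and F. Wehrung, \emph{From Objects to Diagrams for Ranges of
Functors}, Lecture Notes in Mathematics \textbf{2029}, Springer, 2011;
arXiv:1003.4850.

\bibitem{Tu}
J.\,W. Tukey, \emph{Convergence and Uniformity in Topology}, Annals of
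Mathematics Studies \textbf{2}, Princeton University Press, 1940.

\bibitem{We05}
F. Wehrung, \emph{Lifting retracted diagrams with respect to projectable
functors}, Algebra Universalis \textbf{54} (2005), 349--371;
arXiv:math/0409270.

\bibitem{We21}
F. Wehrung, \emph{From non-commutative diagrams to anti-elementary classes},
J. Math. Log. \textbf{21} (2021); arXiv:1902.00355.

\end{thebibliography}

\end{document}
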